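\documentclass[oneside, 10pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Sequential Selection from a Random Permutation]
{Sequential Selection from a Random Permutation: \\ A Short Proof of the Two Term Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Peng and Steele that the optimal expected length of an
increasing subsequence selected sequentially from a random permutation of length $n$ is
$\sqrt{2n}+(1/6)\log n+O(1)$. The point is that $\sqrt{2n}+(1/6)\log n$ is an exact supersolution of the
optimality recursion, while its translate by one step is an exact subsolution.
The proof needs no asymptotic expansions, and it places the $O(1)$ term between $-\sqrt2$ and $1-\sqrt2$
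for every $n$. In particular, that term is always negative, as Peng and Steele conjectured.
\end{abstract}

\maketitle

\section{Sequential Selection Problems}

The longest increasing subsequence of a permutation is found with the whole permutation in view.
In the \emph{sequential} version of the problem, the values $\pi[1],\pi[2],\ldots,\pi[n]$ of a uniform random
permutation of $\{1,2,\ldots,n\}$ are revealed one at a time. A decision maker who knows $n$ must accept or
reject each value, irrevocably, before the next one appears, and the accepted values must increase.
We write $s(n)$ for the largest expected number of acceptances that any such strategy can achieve,
and we set $s(0)=0$.

The relation $s(n)\sim\sqrt{2n}$ was conjectured by Baer and Brock (1968) and proved by Samuels and Steele (1981).
Gnedin (2000) found a simpler argument based on the optimality recursion, and
Peng and Steele (2016) used the same recursion to obtain
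\begin{equation}\label{eq:PS}
s(n)=\sqrt{2n}+\frac16\log n+O(1) \quad\text{as } n\to\infty .
\end{equation}
On numerical evidence they also conjectured that the $O(1)$ term is negative for all $n$.
Our aim is a short proof of \eqref{eq:PS}. As it happens, the argument confirms the conjecture as well,
and it confines $s(n)$ to an interval of length less than one.

\begin{theorem}[Uniform Bounds for Selection from a Random Permutation]\label{thm:main}
If $f(x)=\sqrt{2x}+\frac16\log x$, then for all $n\ge1$ one has
\begin{equation}\label{eq:main}
f(n+1)-\sqrt2\;\le\; s(n)\;\le\; f(n)+1-\sqrt2 .
\end{equation}
In particular, $-\sqrt2<s(n)-\sqrt{2n}-\frac16\log n\le 1-\sqrt2$, and \eqref{eq:PS} holds.
\end{theorem}

The plan of comparing $s$ with $f$ by means of the recursion is due to Peng and Steele.
They treat $f$ as an \emph{approximate} solution. This requires them to locate the best acceptance
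threshold to within $O(1)$, to sum Taylor expansions up to that threshold, to check that the
uncertainty in the threshold cancels, and to accumulate the remaining errors with two stability lemmas.
Here those steps are replaced by one inequality, Proposition~\ref{pr:key}, which comes from the trapezoid
rule and the integration of two quadratic polynomials. Its two halves give the two halves of \eqref{eq:main},
and there are no errors to accumulate.

We also borrow from work on selection from independent observations.
Seksenbayev (2018) and Gnedin and Seksenbayev (2021) write the optimality equation with positive parts
and compare its solution with sub- and supersolutions. The second paper uses the square root change of variable
that we use below, and traces it to Samuels and Steele (1981).

Section~\ref{se:recursion} derives the recursion and records its monotonicity, and
Section~\ref{se:inequality} proves Theorem~\ref{thm:main}. In Section~\ref{se:further} we comment on the origin of
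the coefficient $1/6$.

\section{Recurrence and Comparison}\label{se:recursion}

We write $x_+=\max\{x,0\}$, and for a real sequence $g(0),g(1),\ldots$ and $n\ge0$ we set
\begin{equation}\label{eq:T}
\begin{aligned}
T_ng&=\frac1{n+1}\sum_{j=0}^n\max\{g(n),\,1+g(j)\}\\
&=g(n)+\frac1{n+1}\sum_{j=0}^n\bigl(1+g(j)-g(n)\bigr)_+ .
\end{aligned}
\end{equation}
The recursion of Baer and Brock (1968) then reads
\begin{equation}\label{eq:rec}
s(n+1)=T_ns\quad\text{for all } n\ge0 .
\end{equation}

For completeness we recall why it holds. Define $v$ by $v(0)=0$ and $v(n+1)=T_nv$, and call an unseen value
\emph{eligible} if it exceeds all of the values accepted so far. We claim that with $m$ eligible values the optimal
expected number of further acceptances is $v(m)$. This is clear for $m=0$, and otherwise we use induction on the
number of unseen values. If the next value is ineligible, then $m$ is unchanged and the optimum is $v(m)$.
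Given that it is eligible, the number $j$ of larger unseen values is uniform on $\{0,\ldots,m-1\}$.
Rejection is worth $v(m-1)$ and acceptance is worth $1+v(j)$, so the optimum is $T_{m-1}v=v(m)$ again.
At the start every value is eligible, so $s=v$.

\begin{lemma}[Comparison]\label{lm:comparison}
Suppose that $g(0)=0$. If $g(n+1)\le T_ng$ for all $n\ge0$, then $g\le s$.
If $g(n+1)\ge T_ng$ for all $n\ge0$, then $g\ge s$.
\end{lemma}

\begin{proof}
By the first line of \eqref{eq:T}, $T_ng$ is nondecreasing in each of $g(0),\ldots,g(n)$, so both
assertions follow from \eqref{eq:rec} by induction.
\end{proof}

\section{One Inequality for Both Bounds}\label{se:inequality}

The second line of \eqref{eq:T} leads us to the sum
$$
R(n)=\sum_{j=1}^n\bigl(1+f(j)-f(n)\bigr)_+ .
$$

\begin{proposition}\label{pr:key}
For all $n\ge1$ one has
\begin{equation}\label{eq:key}
n\,\{f(n+1)-f(n)\}\;\le\; R(n)\;\le\;(n+1)\,\{f(n+1)-f(n)\}.
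\end{equation}
\end{proposition}

Since $R(1)=1$ and $f(2)-f(1)=0.70\ldots$, the case $n=1$ is clear. We therefore fix $n\ge2$, and we put
$z=\sqrt{2n}\ge2$.

\medskip
\noindent
{\sc First Step: From the Sum to an Integral}
\smallskip

Let $h(x)=(1+f(x)-f(n))_+$ for $0<x\le n$, let $h(0)=0$, and let $I=\int_0^n h(x)\,dx$.
The function $f$ is increasing and concave, and $f(n)-f(n/4)>z/2\ge1$. Hence there is an $a\in(n/4,n)$ such that
$h=0$ on $[0,a]$ and $h'=f'$ on $(a,n)$.

We use the usual error formula for the trapezoid rule. If $B$ is the function of period one that equals
$x(1-x)/2$ on $[0,1]$, then integration by parts gives
$\frac12\{h(j-1)+h(j)\}=\int_{j-1}^j(h-B'h')\,dx$. We sum over $1\le j\le n$, note that $h(n)=1$, and integrate
by parts once more to get
$$
R(n)-\frac12-I=-\int_a^nB'f'\,dx=B(a)f'(a)+\int_a^nBf''\,dx .
$$
Since $0\le B\le 1/8$ and $f''<0$, the right side is at most $\frac18f'(n/4)$ and at least
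$-\frac18\{f'(n/4)-f'(n)\}$. Here $f'(n/4)=\frac2z+\frac4{3z^2}\le\frac8{3z}$ and
$f'(n/4)-f'(n)=\frac1z+\frac1{z^2}\le\frac3{2z}$, so
\begin{equation}\label{eq:trap}
-\frac3{16z}\;\le\; R(n)-\frac12-I\;\le\;\frac1{3z}.
\end{equation}

\medskip
\noindent
{\sc Second Step: The Size of the Integral}
\smallskip

The substitution $\sqrt{2x}=z-t$ gives
$$
I=\int_0^1\Bigl(1-t-\frac13\log\frac z{z-t}\Bigr)_+(z-t)\,dt,
\quad\text{where}\quad \frac tz\le\log\frac z{z-t}\le\frac t{z-t}.
$$
If we drop the positive part and use the upper bound on the logarithm, we find
$$
I\ge\int_0^1\Bigl\{(1-t)(z-t)-\frac t3\Bigr\}\,dt=\frac z2-\frac13 .
$$
If instead we use the lower bound on the logarithm and set $b=3z/(3z+1)$, we find
$$
I\le\int_0^b\Bigl(1-\frac tb\Bigr)(z-t)\,dt=\frac{zb}2-\frac{b^2}6
=\frac z2-\frac{b+b^2}6\le\frac z2-\frac13+\frac1{6z},
$$
because $zb=z-b/3$ and $b\ge1-1/(3z)$. With \eqref{eq:trap}, these two bounds give
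\begin{equation}\label{eq:R}
\frac z2+\frac16-\frac3{16z}\;\le\; R(n)\;\le\;\frac z2+\frac16+\frac1{2z}.
\end{equation}

\medskip
\noindent
{\sc Conclusion of the Proof of Proposition \ref{pr:key}}
\smallskip

We have $f(n+1)-f(n)=d+\frac16\log(1+1/n)$, where $d=\sqrt{z^2+2}-z$. Squaring $z+d$ shows that
$zd=1-d^2/2$, so $d\le1/z\le1/2$ and $7/8\le zd\le1$. Since $n=z^2/2$, it follows that
$$
nd=\frac z2-\frac{(zd)^2}{4z}\le\frac z2-\frac3{16z}
\quad\text{and}\quad
(n+1)d\ge\frac z2-\frac1{4z}+\frac7{8z}\ge\frac z2+\frac1{2z}.
$$
We also have $n\log(1+1/n)\le1\le(n+1)\log(1+1/n)$, so \eqref{eq:R} implies \eqref{eq:key}. \qed

\medskip
\noindent
{\sc Conclusion of the Proof of Theorem \ref{thm:main}}
\smallskip

For the lower bound we take $g(n)=f(n+1)-\sqrt2$. Then $g(0)=0$, and by the left half of \eqref{eq:key} at $n+1$
we have for all $n\ge0$ that
$$
T_ng=g(n)+\frac{R(n+1)}{n+1}\ge g(n+1).
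$$

For the upper bound we take $G(0)=0$ and $G(n)=f(n)+1-\sqrt2$ for $n\ge1$. Then $T_0G=1=G(1)$.
For $n\ge1$ we have $G(n)\ge1$, so the term $j=0$ in the second line of \eqref{eq:T} vanishes, and the right half of
\eqref{eq:key} gives
$$
T_nG=G(n)+\frac{R(n)}{n+1}\le G(n+1).
$$
Lemma~\ref{lm:comparison} now tells us that $g\le s\le G$, which is \eqref{eq:main}. \qed

\section{Further Connections}\label{se:further}

Let $\widehat s(n)$ be the analog of $s(n)$ for $n$ independent uniform observations.
Bruss and Robertson (1991) proved that $\widehat s(n)\le\sqrt{2n}$, so Theorem~\ref{thm:main} gives
$$
s(n)-\widehat s(n)>\frac16\log n-\sqrt2\quad\text{for all } n\ge1 .
$$
Asymptotically the gap is larger. Seksenbayev (2018) showed that
$\widehat s(n)=\sqrt{2n}-\frac1{12}\log n+O(1)$, and that the same expansion holds for the optimal value $w(\nu)$
when the observations arrive by a Poisson process and their expected number is $\nu$.
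The optimality equation for that problem is
\begin{equation}\label{eq:poisson}
\nu\,w'(\nu)=\int_0^\nu\bigl(1+w(x)-w(\nu)\bigr)_+\,dx .
\end{equation}

The two steps of Section~\ref{se:inequality} give an informal account of both coefficients.
For the trial function $\sqrt{2x}+c\log x$, the integral $I$ is close to $z/2-1/6-c$, while $n$ times the
increment is close to $z/2+c$. In \eqref{eq:poisson} these quantities must agree, and one gets $c=-1/12$,
just as in Seksenbayev's calculation. For permutations the integral is replaced by a sum, and the trapezoid rule
adds the endpoint term $h(n)/2=1/2$. The balance becomes $2c=1/2-1/6$, or $c=1/6$.
Thus one endpoint term accounts for the whole difference $\frac14\log n$ between the two expansions.

Finally, the constant $1-\sqrt2$ in \eqref{eq:main} cannot be lowered, since equality holds at $n=1$.
We make no such claim for the lower bound. The argument also leaves untouched the question of
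Peng and Steele whether $n\mapsto s(n)$ is concave, since it compares values rather than increments.

\end{document}
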